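\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\loc}{\operatorname{loc}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Om}{\Omega}

\begin{document}

\title[Density of quasiminimal sets]
{A short proof of the density theorem for quasiminimal sets in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of the density theorem of Kinnunen, Korte, Lorent and
Shanmugalingam. By that theorem, the topological and measure theoretic boundaries of a
quasiminimal set agree in a doubling metric measure space with a $(1,1)$-Poincar\'e
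inequality. The proof rests on the choice of one extremal radius. It uses no Sobolev
inequality, no iteration and no differential inequality.
\end{abstract}

\maketitle

\section{Introduction}

Density estimates have been the first step in the regularity theory of minimal boundaries
since the work of De Giorgi~\cite{DG}. They say that a ball centered on the boundary
contains a definite proportion of the set and a definite proportion of its complement.
For Euclidean sets that minimize perimeter only up to a multiplicative constant, such
estimates are part of the theory of David and Semmes~\cite{DS}.

Kinnunen, Korte, Lorent and Shanmugalingam~\cite[Theorem~4.2]{KKLS} proved the density
estimates in complete metric spaces with a doubling measure and a $(1,1)$-Poincar\'e
inequality. Their results on porosity and Minkowski content depend on this theorem, and it
has since been applied to minimal boundaries under lower Ricci curvature bounds~\cite{MS}.
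The proof in~\cite{KKLS} has three stages. Hole filling and an iteration lemma give a
Caccioppoli inequality. The Sobolev inequality of Haj\l asz and Koskela~\cite{HK} turns
it into a superlinear decay estimate for the density. A second iteration, adapted
from~\cite[Lemma~3.30]{DS}, completes the argument.

The shortest earlier route known to us is the classical one, as
in~\cite[Theorem~21.11]{Ma}. One slices the set by spheres, applies an isoperimetric
inequality with exponent $(Q-1)/Q$, and integrates a differential inequality of the form
$m^{(Q-1)/Q}\le Cm'$, where $m(t)$ is the measure of the set in a ball of radius $t$.
For metric versions see Antonelli, Pasqualetto and Pozzetta~\cite[Proposition~3.26]{APP}
and, for volume constrained minimizers, \cite[Theorem~3.9]{APPV}. Related weak Harnack
inequalities are proved by De Giorgi iteration in~\cite{L}. These arguments are driven by
a gain in the exponent. In a general metric space this gain is not among the hypotheses,
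and has to be obtained first from the self-improvement of the Poincar\'e inequality.

In this note we show that no such gain is needed. We center the balls at a point of
density of the set, take an exponent $q$ larger than the lower mass bound exponent of the
measure, and let $\rho$ minimize $m(t)/t^q$ over $0<t\le R$. Then
\[
   m(t)\ge (t/\rho)^q\,m(\rho)\quad\text{for }0<t\le R,
\]
and the proof consists of using this inequality three times. As $t\uparrow\rho$, it bounds
the perimeter in the ball of radius $\rho$. At $t=\rho/2$, together with the Poincar\'e
inequality, it forces the set to fill half of some ball of radius comparable to $\rho$.
At $t=R$ it carries this information to the original scale. Apart from elementary
consequences of the hypotheses, we use only the Lebesgue differentiation theorem, the
fact that the variation is a measure, and the coarea formula. All three are also used
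in~\cite{KKLS}. We obtain the full theorem, and the restrictions on the radius
in~\cite{KKLS} are slightly relaxed.

The separate ingredients have well-known antecedents. The cutoff comparison in Section~3
is essentially the first step of the proof in~\cite{KKLS}, and points of density are used
there as well. Selecting a good radius by comparing mass with a power of the radius goes
back at least to Gromov's filling inequality~\cite{Gr}; see Wenger's short
proof~\cite{W}. Summing a local isoperimetric inequality over a cover by balls of equal
radius is a standard device, see Buser~\cite{Bu} and Coulhon and
Saloff-Coste~\cite{CS}. It also appears in~\cite[Section~5]{KKLS}, after the density
theorem has been proved. We have not seen these ideas combined to prove the density
theorem itself.

\section{Preliminaries}

Throughout, $(X,d)$ is a complete metric space and $\mu$ is a doubling Borel regular
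measure on $X$. Thus there is $C_d\ge2$ such that $0<\mu(2B)\le C_d\,\mu(B)<\infty$ for
every ball $B$. Balls are open. Under these assumptions closed bounded sets are compact.
Put $Q=\log_2C_d$. The doubling condition gives the lower mass bound
\begin{equation}\label{eq:mass}
   \mu(B(z,s))\ge\Big(\frac{s}{4R}\Big)^Q\mu(B(y,R))
   \quad\text{for }z\in B(y,R),\ 0<s\le R.
\end{equation}
A point $y$ is a \emph{point of density} of a Borel set $E$ if
$\mu(B(y,t)\cap E)/\mu(B(y,t))\to1$ as $t\to0$. By the Lebesgue differentiation
theorem~\cite[Theorem~1.8]{He}, almost every point of $E$ has this property.

A Borel function $g\ge0$ is an upper gradient of $u$ if the integral of $g$ along each
rectifiable curve bounds the difference of the values of $u$ at its end points. We assume
that $X$ supports a $(1,1)$-Poincar\'e inequality: there are $C_P,\lambda\ge1$ such that
\[
   \int_B|u-u_B|\,d\mu\le C_P\rad(B)\int_{\lambda B}g\,d\mu
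\]
for all balls $B$, all locally integrable $u$ and all upper gradients $g$ of $u$. Here
$u_B$ is the mean value of $u$ on $B$.

For $u\in L^1_{\loc}(X)$ and an open set $U$, let
\[
   \Vert Du\Vert(U)=\inf\,\liminf_{n\to\infty}\int_Ug_n\,d\mu,
\]
where the infimum is over locally Lipschitz functions $u_n\to u$ in $L^1_{\loc}(U)$ and
their upper gradients $g_n$ in $U$. Approximation by Newton--Sobolev functions, as
in~\cite{KKLS}, gives the same quantity; see~\cite{AD} and~\cite[Chapter~5]{BB}.
Miranda~\cite{Mi} proved that if $\Vert Du\Vert$ is finite on bounded open sets, then it
extends to a Radon measure, and the \emph{coarea formula}
\begin{equation}\label{eq:coarea}
   \Vert Du\Vert(U)=\int_{-\infty}^{\infty}P(\{u>\sigma\},U)\,d\sigma
\end{equation}
holds for open $U$. Here $P(E,\cdot)=\Vert D\chi_E\Vert$ is the \emph{perimeter} of $E$.
It does not change if $E$ is modified on a null set or replaced by $X\setminus E$.

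We record three elementary facts. In the first two, $E$ is a Borel set of locally finite
perimeter. First, the Poincar\'e inequality passes to the limit for $u=\chi_E$, with
$P(E,\lambda B)$ in place of the integral of $g$. Its left-hand side is then
$2\mu(B\cap E)\mu(B\setminus E)/\mu(B)$. Hence we have the \emph{relative isoperimetric
inequality}
\begin{equation}\label{eq:iso}
   \mu(B\cap E)\le C_P\rad(B)\,P(E,\lambda B)
   \quad\text{if }\mu(B\cap E)\le\tfrac12\mu(B).
\end{equation}

Second, if $\eta:X\to[0,1]$ is $L$-Lipschitz and $A$ is a bounded Borel set, then we have
the \emph{product rule}
\begin{equation}\label{eq:product}
   \Vert D(\eta\chi_E)\Vert(A)\le P(E,A)+L\,\mu(A\cap E).
\end{equation}
Indeed, for open $A$ we may truncate the approximations $u_n$ of $\chi_E$ so that
$0\le u_n\le1$. Then $u_n\to\chi_E$ in $L^1(A)$, and $g_n+Lu_n$ is an upper gradient of
$\eta u_n$. The general case follows by outer regularity.

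Third, for every $s>0$, a bounded set can be covered by finitely many balls
$B_i=B(z_i,s)$, centered in the set, with
\begin{equation}\label{eq:overlap}
   \sum_i\chi_{\lambda B_i}\le N:=(16\lambda)^Q.
\end{equation}
To see this, let $\{z_i\}$ be a maximal $s$-separated subset. The balls $B(z_i,s/2)$ are
disjoint. If $w\in\lambda B_i$, then $B(z_i,s/2)$ lies in $B(w,2\lambda s)$ and,
by~\eqref{eq:mass}, carries at least the fraction $1/N$ of its measure.

\section{Quasiminimizing surfaces}

We use the definition of~\cite{KKLS}, except that the perimeter need only be locally
finite.

\begin{definition}
Let $\Om\subset X$ be open and $K\ge1$. A Borel set $E\subset X$ of locally finite
perimeter is \emph{$K$-quasiminimal} in $\Om$ if
\[
   P(E,U)\le K\,P((E\cup F)\setminus G,U)
\]
whenever $U\Subset\Om$ is open and $F,G\Subset U$ are Borel sets.
\end{definition}

This property is not affected by changing $E$ on a null set. It also passes to
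$X\setminus E$, because the complement of $((X\setminus E)\cup F)\setminus G$ is
$(E\cup G)\setminus(F\setminus G)$. Quasiminimality enters the proof only through the
next lemma.

\begin{lemma}\label{lem:compare}
Let $E$ be $K$-quasiminimal in $\Om$, and let $B(y,\rho)\Subset\Om$. For $0<t<\rho$ put
$A_t=B(y,\rho)\setminus B(y,t)$. Then
\[
   P(E,B(y,\rho))\le K\Big(P(E,A_t)+\frac{\mu(A_t\cap E)}{\rho-t}\Big).
\]
\end{lemma}

\begin{proof}
Let $U=B(y,\rho)$ and $v=\eta\chi_E$, where
\[
   \eta(z)=\min\Big\{1,\frac{(d(z,y)-t)_+}{\rho-t}\Big\}.
\]
For $0<\sigma<1$, the set $\{v>\sigma\}$ is obtained from $E$ by removing
$\{z:d(z,y)\le t+\sigma(\rho-t)\}$, which is a compact subset of $U$. Quasiminimality
and~\eqref{eq:coarea} therefore give
\[
   P(E,U)\le K\int_0^1P(\{v>\sigma\},U)\,d\sigma\le K\,\Vert Dv\Vert(U).
\]
Since $v$ vanishes on the open set $B(y,t)$, we have
$\Vert Dv\Vert(U)=\Vert Dv\Vert(A_t)$. Now apply~\eqref{eq:product} with $A=A_t$.
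\end{proof}

\section{Density}

Our goal is Theorem~\ref{thm:density}. We first prove the estimate for balls centered at
points of density. Set
\[
   q=Q+1,\qquad
   \delta=\frac{1}{2^{q+1}q\lambda NC_PK},\qquad
   \gamma=\frac12\Big(\frac{\delta}{4}\Big)^Q.
\]

\begin{lemma}\label{lem:density}
Let $E$ be $K$-quasiminimal in $\Om$. If $y$ is a point of density of $E$ and
$B(y,R)\Subset\Om$, then
\[
   \mu(B(y,R)\cap E)\ge\gamma\,\mu(B(y,R)).
\]
\end{lemma}

\begin{proof}
The function $m(t)=\mu(B(y,t)\cap E)$ is positive, nondecreasing and left continuous, and
in particular lower semicontinuous. Since $y$ is a point of density and $q>Q$,
\eqref{eq:mass} shows that $m(t)/t^q\to\infty$ as $t\to0$. Hence $m(t)/t^q$ attains its
minimum over $(0,R]$ at some $\rho$. That is,
\begin{equation}\label{eq:min}
   m(t)\ge(t/\rho)^q\,m(\rho)\quad\text{for }0<t\le R.
\end{equation}

We first use~\eqref{eq:min} for $t<\rho$. With $A_t$ as in Lemma~\ref{lem:compare},
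\[
   \frac{\mu(A_t\cap E)}{\rho-t}=\frac{m(\rho)-m(t)}{\rho-t}
   \le\frac{1-(t/\rho)^q}{\rho-t}\,m(\rho)\le\frac{q}{\rho}\,m(\rho).
\]
As $t\uparrow\rho$, the sets $A_t$ decrease to the empty set, so $P(E,A_t)\to0$. Thus
Lemma~\ref{lem:compare} yields
\begin{equation}\label{eq:per}
   \rho\,P(E,B(y,\rho))\le Kq\,m(\rho).
\end{equation}

Next, cover $B(y,\rho/2)$ by balls $B_i$ of radius $\delta\rho$ as in~\eqref{eq:overlap}.
Since $\lambda\delta\le1/2$, every $\lambda B_i$ lies in $B(y,\rho)$. Suppose that
$\mu(B_i\cap E)\le\frac12\mu(B_i)$ for all $i$. Then~\eqref{eq:iso}, \eqref{eq:overlap}
and~\eqref{eq:per} give
\begin{align*}
   m(\rho/2)&\le\sum_i\mu(B_i\cap E)\le C_P\,\delta\rho\sum_iP(E,\lambda B_i)\\
   &\le NC_P\,\delta\rho\,P(E,B(y,\rho))\le NC_PKq\,\delta\,m(\rho)
   \le2^{-q-1}m(\rho),
\end{align*}
which contradicts~\eqref{eq:min} for $t=\rho/2$. So $\mu(B_i\cap E)>\frac12\mu(B_i)$ for
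some $i$, and therefore $m(\rho)\ge\frac12\mu(B_i)$.

Finally, by~\eqref{eq:min} for $t=R$ and by~\eqref{eq:mass},
\[
   m(R)\ge\Big(\frac R\rho\Big)^q\,\frac{\mu(B_i)}2
   \ge\frac12\Big(\frac R\rho\Big)^q\Big(\frac{\delta\rho}{4R}\Big)^Q\mu(B(y,R))
   \ge\gamma\,\mu(B(y,R)).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:density}
Let $E$ be $K$-quasiminimal in $\Om$. After a modification of $E$ on a set of measure
zero,
\[
   \frac{\mu(B(x,r)\cap E)}{\mu(B(x,r))}\ge\gamma_0
   \quad\text{and}\quad
   \frac{\mu(B(x,r)\setminus E)}{\mu(B(x,r))}\ge\gamma_0
\]
whenever $x\in\Om\cap\partial E$ and $B(x,r)\subset\Om$. The constant
$\gamma_0=\gamma/C_d^2>0$ depends only on $C_d$, $C_P$, $\lambda$ and $K$. In particular,
the topological and measure theoretic boundaries of $E$ coincide in $\Om$.
\end{theorem}

\begin{proof}
We choose the same representative as in~\cite{KKLS}. Let $V_0$ be the union of the balls
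$B$ with $\mu(B\cap E)=0$, and let $V_1$ be the union of those with
$\mu(B\setminus E)=0$. These are disjoint open sets. Since $X$ is separable, replacing
$E$ by $(E\cup V_1)\setminus V_0$ changes it only on a null set. After this replacement
$\partial E$ meets neither $V_0$ nor $V_1$. Hence every ball centered on $\partial E$
meets both $E$ and $X\setminus E$ in sets of positive measure.

Let $x\in\partial E$ and $B(x,r)\subset\Om$. By the Lebesgue differentiation theorem,
$B(x,r/2)$ contains a point of density $y$ of $E$. We have
$B(y,r/2)\Subset B(x,r)\subset B(y,2r)$, so Lemma~\ref{lem:density} and the doubling
condition give
\[
   \mu(B(x,r)\cap E)\ge\gamma\,\mu(B(y,r/2))\ge\frac{\gamma}{C_d^2}\,\mu(B(x,r)).
\]
The second estimate is the same statement for the $K$-quasiminimal set $X\setminus E$.

The measure theoretic boundary consists of the points at which both $E$ and
$X\setminus E$ have positive upper density. It is always contained in $\partial E$, and
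the two estimates show that it contains $\Om\cap\partial E$.
\end{proof}

\begin{remark}
Theorem~4.2 of~\cite{KKLS} is this statement under the additional assumptions
$B(x,2r)\subset\Om$ and $r<\diam(X)/3$. The proof above gives $\gamma_0=cK^{-Q}$, where
$c$ depends only on $C_d$, $C_P$ and $\lambda$. For the first estimate $E$ is compared
only with sets obtained by removing a closed ball, and for the second only with sets
obtained by adding one.
\end{remark}

\end{document}
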